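# Shell models for MHD turbulence with a frozen-in magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shell models for MHD are designed to conserve the quadratic ideal invariants. The derivation of Lessinnes, Verma and Carati is extended here to a stronger law, the freezing of the magnetic field in the flow. This law holds exactly when the ideal model is a reduction of the true MHD equations on a Riemannian manifold. In a self-similar model with short-range couplings and one complex number per shell, it forces the ideal dynamics to be linear. Two complex numbers are enough to avoid this. A nearest-neighbour model is constructed that obeys the frozen-in law and has $4N$ ideal invariants for $N$ shells, in addition to the energy. Its energy exchanges are computed explicitly. It is proved to have a Kolmogorov cascade and a dissipation rate that stays finite and non-zero in the inviscid limit, at every magnetic Prandtl number.

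## I. Introduction

The magnetic fields of planets and stars are amplified by flows that stretch them. Without resistivity this stretching obeys Alfvén's theorem: field lines move with the fluid. Conservation of the total magnetic helicity is only one consequence of this law, which also conserves the helicity of every closed flux tube.

Shell models make the parameters of such systems accessible by keeping a few variables per octave of wavenumbers [1]. Lessinnes, Verma and Carati [2] gave a systematic derivation of these models for magnetohydrodynamics (MHD). They imposed the quadratic invariants, together with the conservation of magnetic energy by advection, and deduced formulas for the energy fluxes. Their framework has since been applied to helical and non-local models [1,3]. For the full equations, the uniqueness of the pair exchanges of Dar et al. [4] was examined in [5] and established in [6].

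The frozen-in law is absent from this framework. Kadanoff et al. [7] wrote the GOY model with an antisymmetric bracket and reported that the Jacobi identity fails. The Sabra model is Hamiltonian for special parameters, but with a cubic Hamiltonian rather than the energy [8]. Logarithmic lattices have a circulation theorem [9], which is weaker than the law considered here (Section II B). Matrix truncations do retain the Lie–Poisson structure of two-dimensional or axisymmetric flows [10], but their size grows as a power of the largest wavenumber. To my knowledge, no shell model has been shown to combine the frozen-in law with an energy cascade.

The present work adds this law to the derivation of [2], proves that it rules out the usual local models, and constructs a cascade model that obeys it. The cascade is established analytically. The closest rigorous results concern the dissipation anomaly of the hydrodynamic dyadic model [11] and the fixed points of dyadic MHD models [12]. Those models are built on quadratic conservation laws only.

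Section II solves the constraints of [2] and formulates the new one. Section III derives its consequences for the energy transfers. The new model is studied in Section IV, and Section V concludes.

## II. Shell models and the frozen-in law

### A. Quadratic invariants

The velocity $U$ and the magnetic field $B$ belong to a real Euclidean space $V=V_1\oplus\dots\oplus V_N$. The shells $V_n$ are orthogonal, have real dimension $d$, and carry the wavenumbers $k_n=\lambda^{n-1}$, with $\lambda>1$. One complex number per shell corresponds to $d=2$. The component of $X$ in $V_n$ is written $X_n$.

The curl is a symmetric operator $C$ that preserves each shell, with $C^2=k_n^2$ on $V_n$. The vorticity is $O=CU$ and the current is $J=CB$. The models of [2] have the form

$$
\begin{aligned}
d_tU&=Q(U,U)-Q(B,B)-\nu C^2U+F,\\
d_tB&=W(U,B)-W(B,U)-\eta C^2B,
\end{aligned}\tag{1}
$$

with $Q$ quadratic and $W$ bilinear. Three properties are required there.

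**Property 1:** $Q(U,U)$ conserves the kinetic energy and the kinetic helicity $\langle U|O\rangle$.

**Property 2:** $\langle W(U,B)|B\rangle=0$ for all $U,B$.

**Property 3:** the nonlinear terms change sign when $U$ and $B$ are exchanged, as in (1).

In addition, the ideal system ($\nu=\eta=0$, $F=0$) must conserve the total energy $\mathcal E=\frac12(|U|^2+|B|^2)$, the cross helicity $\langle U|B\rangle$ and the magnetic helicity $\langle C^{-1}B|B\rangle$. A model meeting all these conditions will be called *conservative*. We set

$$
[X,Y]=W(X,Y)-W(Y,X),\qquad \kappa(X,Y)=\langle C^{-1}X|Y\rangle .
$$

**Proposition 1.** *Conservative models correspond one to one to alternating trilinear forms $\tau$ on $V$. If $X\times Y$ is defined by $\langle X\times Y|Z\rangle=\tau(X,Y,Z)$, then*

$$
\begin{gathered}
[X,Y]=C(X\times Y),\qquad Q(X,X)=X\times CX,\\
W(X,Y)=\tfrac12\big(C(X\times Y)+X\times CY+Y\times CX\big).
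\end{gathered}\tag{2}
$$

*Proof.* Put $\tau(X,Y,Z)=\kappa([X,Y],Z)$. This form is antisymmetric in its first two arguments. Conservation of magnetic helicity reads $\tau(U,B,B)=0$, so $\tau$ is alternating. The terms of the energy balance that are quadratic in $B$ give $\langle Q(B,B)|U\rangle=\tau(U,B,CB)$, which is the formula for $Q$. By Property 2, $\langle W(X,Y)|Z\rangle$ is antisymmetric in $Y,Z$. Hence

$$
2\langle W(X,Y)|Z\rangle=\langle[X,Y]|Z\rangle-\langle[Y,Z]|X\rangle+\langle[Z,X]|Y\rangle ,\tag{3}
$$

which is the formula for $W$.

Conversely, define a model by (2). Each required balance then consists of values of $\tau$ that have a repeated argument or cancel in pairs. For the cross helicity, for instance, it is $\tau(U,CU,B)-\tau(B,CB,B)+\tau(U,B,CU)=0$. ∎

This proposition is mainly a reformulation. The antisymmetric tensor appears in [7] for the GOY model, and the continuum version of the formula for $W$ appears in [5]. In the continuum, $\tau$ is the integral of the triple product. The ideal system now reads

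$$
d_tO=[U,O]-[B,J],\qquad d_tB=[U,B].\tag{4}
$$

### B. The frozen-in law

A field frozen in an incompressible flow is transported by a deformation gradient of unit determinant. The triple product of any three such fields is therefore conserved. This consequence of Alfvén's theorem can be stated for a shell model.

**Property 4:** for any velocity $U(t)$ and any three solutions $B^{(1)},B^{(2)},B^{(3)}$ of $d_tB=[U,B]$, the quantity $\tau(B^{(1)},B^{(2)},B^{(3)})$ is constant.

Property 4 turns out to carry the whole frozen-in law. To see this, we use the shell version of the Hamiltonian bracket of MHD [13],

$$
\{\mathcal F,\mathcal G\}=\langle U|[\mathcal F_U,\mathcal G_U]\rangle+\langle\mathcal F_B|[\mathcal G_U,B]\rangle-\langle\mathcal G_B|[\mathcal F_U,B]\rangle ,\tag{5}
$$

where subscripts denote gradients. By (2), every conservative ideal model satisfies $d_t\mathcal F=\{\mathcal F,\mathcal E\}$.

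**Proposition 2.** *For a conservative model, the following statements are equivalent.*

*(a) Property 4 holds.*

*(b) The bracket $[\cdot,\cdot]$ satisfies the Jacobi identity.*

*(c) The bracket (5) is a Poisson bracket.*

*(d) There is a linear injection $\varphi$ of $V$ into the divergence-free vector fields of a Riemannian manifold $\mathcal M$, such that $(\varphi U,\varphi B)$ solves the ideal incompressible MHD equations on $\mathcal M$ whenever $(U,B)$ solves (4).*

*In that case $\varphi$ can be chosen so that, at every point,*

$$
\varphi X\cdot\varphi Y=\langle X|Y\rangle,\qquad \nabla_{\varphi X}\,\varphi Y=-\varphi W(X,Y).\tag{6}
$$

*Proof.* Since $\tau$ is alternating, the map $\operatorname{ad}U=[U,\cdot]$ is skew for $\kappa$. For transported fields $X,Y,Z$, this gives

$$
d_t\tau(X,Y,Z)=\kappa\big([[U,X],Y]+[X,[U,Y]]-[U,[X,Y]],\,Z\big).
$$

The form $\kappa$ is non-degenerate, so (a) and (b) are equivalent.

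On the linear functions $\langle U|X\rangle$, the bracket (5) reproduces $[\cdot,\cdot]$, so (c) implies (b). Under (b), it is the Lie–Poisson bracket of the semidirect product of $V$ with its coadjoint module, which gives (c).

Under (d), the induction equation at the initial time shows that $-\varphi[U,B]$ is the commutator of the vector fields $\varphi U$ and $\varphi B$. Commutators obey the Jacobi identity, and (b) follows.

The converse is Arnold's construction [14]. Let $\mathcal M$ be a Lie group with Lie algebra $(V,-[\cdot,\cdot])$, equipped with the left-invariant metric given by $\langle\cdot|\cdot\rangle$. Let $\varphi X$ be the left-invariant field generated by $X$. Koszul's formula for the Levi-Civita connection is then (3), which proves (6). The divergence of $\varphi X$ is $\operatorname{tr}\operatorname{ad}X$, which vanishes because $\operatorname{ad}X$ is skew for $\kappa$. Since $Q(X,X)=W(X,X)$, the ideal equations (1) become the MHD equations with constant total pressure. ∎

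Under Property 4, the theorems of Alfvén and, for $B=0$, of Kelvin thus hold literally on $\mathcal M$. By contrast, the circulation theorem of [9] states that $\langle U|B\rangle$ is constant for a passive field $B$. Its shell version is the identity $\tau(U,CU,B)+\tau(U,B,CU)=0$, which holds in every conservative model.

## III. Energy fluxes and energy exchanges

### A. Shell-to-shell exchanges

Following [2], the rates at which shell $n$ receives energy from shell $m$ are

$$
\begin{gathered}
T^{uu}_{nm}=\langle W(U,U_m)|U_n\rangle,\qquad T^{bb}_{nm}=\langle W(U,B_m)|B_n\rangle,\\
T^{bu}_{nm}=-T^{ub}_{mn}=-\langle W(B,U_m)|B_n\rangle .
\end{gathered}\tag{7}
$$

The partial fluxes are $\Pi^{Y<}_{X>}(n)=\sum_{i>n\ge j}T^{xy}_{ij}$. Their sum $\Pi(n)$ is the rate at which the nonlinear terms supply energy to the shells beyond $n$.

Equation (2) gives all these quantities in closed form. For eigenvectors of $C$ with eigenvalues $c_X,c_Y,c_Z$, it reduces to

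$$
\langle W(X,Y)|Z\rangle=\tfrac12(c_Y+c_Z-c_X)\,\tau(X,Y,Z).
$$

The eigenvalues in a GOY triad are proportional to $1,-\lambda,\lambda^2$. This explains the factors $\lambda^2+\lambda+1$, $\lambda^2+\lambda-1$ and $\lambda^2-\lambda-1$ in the coefficients found in [2].

Under Property 4, the definitions (7) are more than an analogy with MHD. Write $u_m=\varphi U_m$ and $b_m=\varphi B_m$. By (6), the rates $T^{uu}_{nm}$, $T^{bb}_{nm}$ and $T^{bu}_{nm}$ equal

$$
-(\nabla_uu_m)\cdot u_n,\qquad -(\nabla_ub_m)\cdot b_n,\qquad (\nabla_bu_m)\cdot b_n .
$$

These are the exchange terms of [4], evaluated on the components of a true MHD solution.

### B. Range of the energy flux

A model has *range* $r$ if $\tau(X_l,Y_m,Z_n)$ vanishes whenever two of the indices differ by more than $r$. For $X\in V_l$, the image of $\operatorname{ad}X$ then lies within $r$ shells of $l$. Recall that a *Lie ideal* is a subspace $I$ with $[V,I]\subset I$.

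**Theorem 1.** *Let a conservative model of range $r$ satisfy Property 4. The Lie ideal generated by any $Y\in V_m$ lies within $2r$ shells of $m$. Consequently, if $\nu=\eta=0$ and the initial data and the force are confined to the shells $n\le m$, the shells $n>m+2r$ remain empty at all times.*

*Proof.* The Lie ideal $I$ generated by $Y$ is spanned by the vectors $D_1\cdots D_jY$, with $j\ge0$ and $D_i=\operatorname{ad}Z_i$ for some $Z_i\in V$. Take $X\in V_l$ with $|l-m|>2r$, and put $T=\operatorname{ad}X$. We first show that $TI=0$.

Suppose otherwise, and choose $TD_1\cdots D_jY\neq0$ with $j$ minimal. Let $T'$ be the iterated commutator of $T$ with $D_1,\dots,D_j$. In the expansion of $T'$, every term other than $TD_1\cdots D_j$ has fewer than $j$ factors to the right of $T$. These terms annihilate $Y$, so

$$
TD_1\cdots D_jY=T'Y .
$$

By the Jacobi identity, $T'=\operatorname{ad}X'$ for some $X'$. The right-hand side is therefore $-[Y,X']$, which lies within $r$ shells of $m$. The left-hand side lies within $r$ shells of $l$. These sets of shells are disjoint, which is a contradiction.

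For $Y'\in I$ and any $Z$, it follows that $\kappa([Z,Y'],X)=\kappa([Y',X],Z)=0$. This holds for all $X\in V_l$, so $[Z,Y']$ has no component in $V_l$. Such brackets and $Y$ span $I$, and the first claim is proved.

Finally, consider the Lie ideal generated by $V_1\oplus\dots\oplus V_m$. It contains $CF$ and the initial values of $O$ and $B$. By (4), with $CF$ added to the vorticity equation, it contains $O$ and $B$ at all times. ∎

In the GOY and Sabra models, bracketing with shell $n+1$ carries shell $n$ into shell $n+2$, and this can be repeated indefinitely. They therefore violate Property 4, in agreement with [7].

This separates MHD from hydrodynamics. Tao [15] proved that every finite quadratic system conserving a positive definite quadratic form embeds linearly in the Euler equations of some compact manifold. This covers the hydrodynamic GOY model. By Proposition 2, its MHD version has no embedding of type (d) on any manifold.

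Theorem 1 also shows how a frozen-in local model must cascade. Since the ideal dynamics cannot fill empty shells, it has to amplify small disturbances already present in them.

### C. Models with one complex number per shell

To describe the inertial range, let $n$ run over $\mathbb Z$ and let $V$ consist of the vectors occupying finitely many shells. Theorem 1 and its proof are unchanged. The model is *self-similar* if there is an isometry $S$, mapping each $V_n$ onto $V_{n+1}$, such that $[SX,SY]=\lambda S[X,Y]$.

**Theorem 2.** *Let a self-similar conservative model of finite range satisfy Property 4, with $d\le2$. Then $[[X,Y],Z]=0$ for all $X,Y,Z$. The ideal solution starting from $(O^0,B^0)$ obeys the linear equations*

$$
d_tO=[C^{-1}O,O^0]-[B^0,CB],\qquad d_tB=[C^{-1}O,B^0].\tag{8}
$$

*Proof.* The map $\sigma=S/\lambda$ is an automorphism of the bracket. It makes $V$ a free module of rank $d$ over the ring $\Lambda=\mathbb R[\sigma,\sigma^{-1}]$. Local Lie algebras with such a shift are studied in [16], but no result from there is needed.

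We shall use the following observation.

> (∗) If $\mathfrak m\subset\mathfrak m'$ are submodules of equal rank and $[X,\mathfrak m]=0$, then $[X,\mathfrak m']=0$.

Indeed, $\mathfrak m'/\mathfrak m$ is a finitely generated torsion module, so it has finite real dimension. Write $\mathfrak m'=\mathfrak m+\mathfrak k$ with $\mathfrak k$ a finite-dimensional subspace. Then $\mathfrak m'=\mathfrak m+\sigma^j\mathfrak k$ for every $j$, and $[X,\sigma^j\mathfrak k]=0$ for large $j$.

*Every non-zero Lie ideal contains a non-zero central vector.* By Theorem 1, it contains a minimal non-zero Lie ideal $I$ of finite dimension. The shifts $\sigma^jI$ are also minimal. Each reaches a higher shell than all the preceding ones, so by minimality it meets their sum only in $0$. Thus $\mathfrak m=\bigoplus_j\sigma^jI$ is a free submodule of rank $\dim I$, and $\dim I\le2$. Distinct shifts commute, since their bracket lies in their intersection.

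If $\dim I=2$, then $[I,I]$ is a Lie ideal of dimension at most one, and so it vanishes. Hence $[I,\mathfrak m]=0$, and (∗) shows that $I$ is central. Every line in $I$ would then be a Lie ideal, contradicting minimality.

So $I=\mathbb RK$, and $[X,K]=\chi(X)K$ for some linear form $\chi$. For all $X$,

$$
0=\tau(X,K,X)=\chi(X)\,\kappa(K,X).
$$

A product of two non-zero linear forms cannot vanish identically. Therefore $\chi=0$, and $K$ is central.

*All brackets are central.* The span $V'$ of all brackets is both a Lie ideal and a submodule. If $V'\neq0$, it contains a central vector $K\ne0$. The map

$$
Y\longmapsto\sum_j\kappa(K,\sigma^jY)\,\sigma^{-j}
$$

is a non-zero module homomorphism from $V$ to $\Lambda$. It vanishes on $V'$, because $\kappa(K,[X,Y])=\kappa([K,X],Y)=0$. So $V'$ has rank at most one. It contains the central submodule $\Lambda K$, of rank one, and (∗) shows that $V'$ is central.

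By (4), $O-O^0$ and $B-B^0$ belong to $V'$. They drop out of every bracket, which gives (8). ∎

With one complex number per shell, no choice of finite-range self-similar couplings and of curl reconciles the frozen-in law with nonlinear ideal dynamics. The next section shows that two complex numbers suffice.

## IV. Study of a Toda-like shell model for MHD turbulence

### A. Derivation of the shell model

We return to $N$ shells. A vector now has the two complex components $x_n+i\tilde x_n$ and $y_n+i\tilde y_n$ in shell $n$. The curl acts on each of them as $z\mapsto ik_nz^*$. It thus exchanges the variables with and without a tilde and multiplies them by $k_n$.

With $\beta=\lambda^{1/3}$ and the convention that variables of index $0$ or $N+1$ vanish, define

$$
\begin{gathered}
a_n(X)=x_n-\beta x_{n+1},\qquad \mathbf h_n(X)=\big(a_n(X),\tilde y_n,y_n\big)\in\mathbb R^3,\\
\tau(X,Y,Z)=\sum_{n=1}^N\det\big(\mathbf h_n(X),\mathbf h_n(Y),\mathbf h_n(Z)\big).
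\end{gathered}\tag{9}
$$

By Proposition 1, this defines a conservative model. It has range one and self-similar couplings. The value of $\beta$ is chosen so that $x_n$ and $y_n$ scale alike in the stationary states. It plays no role in the conservation laws.

Let $(c^1_n,c^2_n,c^3_n)$ be the ordinary vector product of $\mathbf h_n(X)$ and $\mathbf h_n(Y)$. In the order $(x_n,\tilde x_n,y_n,\tilde y_n)$,

$$
(X\times Y)_n=\big(c^1_n-\beta c^1_{n-1},\ 0,\ c^3_n,\ c^2_n\big).\tag{10}
$$

From now on, $(x_n,\tilde x_n,y_n,\tilde y_n)$ denote the components of $U$, and $(p_n,\tilde p_n,q_n,\tilde q_n)$ those of $B$. We introduce

$$
\begin{gathered}
s_n=k_na_n(U),\quad \omega_n=a_n(O),\quad \gamma_n=k_na_n(B),\quad j_n=a_n(J),\\
R_n=k_n(y_n^2-\tilde y_n^2-q_n^2+\tilde q_n^2),\qquad E_n=\tilde y_nq_n-y_n\tilde q_n .
\end{gathered}
$$

Here $s_n$ plays the role of a strain rate, $R_n$ of a stress and $E_n$ of an electromotive force. With a constant force $f>0$ acting on $x_1$, equations (1), (2) and (10) give

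$$
\begin{aligned}
(d_t+\nu k_n^2)\,x_n&=\beta R_{n-1}-R_n+f\delta_{n1},\\
(d_t+\nu k_n^2)\,\tilde x_n&=0,\\
(d_t+\nu k_n^2)\,y_n&=s_ny_n-\omega_n\tilde y_n-\gamma_nq_n+j_n\tilde q_n,\\
(d_t+\nu k_n^2)\,\tilde y_n&=-s_n\tilde y_n+\omega_ny_n+\gamma_n\tilde q_n-j_nq_n,\\
(d_t+\eta k_n^2)\,p_n&=0,\\
(d_t+\eta k_n^2)\,\tilde p_n&=k_n(E_n-\beta E_{n-1}),\\
(d_t+\eta k_n^2)\,q_n&=-s_nq_n+\gamma_ny_n,\\
(d_t+\eta k_n^2)\,\tilde q_n&=s_n\tilde q_n-\gamma_n\tilde y_n .
\end{aligned}\tag{11}
$$

Each term of (9) conserves energy separately, and only the $n$-th term couples shells $n$ and $n+1$. The total flux is therefore

$$
\Pi(n)=\beta R_nx_{n+1}-\beta k_{n+1}E_n\tilde p_{n+1}.\tag{12}
$$

### B. Ideal invariants

**Theorem 3.** *The model (11) satisfies Properties 1–4. Its ideal version has $4N$ independent invariants besides the energy, including a magnetic helicity and a cross helicity for each $n$. It is an exact reduction of ideal MHD on a compact manifold of dimension $4N$.*

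*Proof.* When $\eta=0$, the vector $\mathbf h_n(B)=(a_n(B),\tilde q_n,q_n)$ obeys a closed linear system for given $U$. Its matrix is triangular with diagonal $(0,s_n,-s_n)$, and so has zero trace. Each determinant in (9) is therefore conserved for transported fields. This is Property 4.

For any vector $X$, put $\Gamma_n(X)=\sum_{l\le n}\beta^{n-l}\tilde x_l(X)/k_l$. The quantities $(a_n,\Gamma_n,y_n,\tilde y_n)$ are coordinates on $V$. By (2) and (10), the coordinates of $[X,Y]$ are

$$
(0,\ c_n^1,\ k_nc_n^2,\ k_nc_n^3).\tag{13}
$$

A summation by parts gives $\kappa=\sum_n\kappa_n$, where $\kappa_n$ is the symmetric form with

$$
\kappa_n(X,X)=2a_n(X)\Gamma_n(X)+2y_n(X)\tilde y_n(X)/k_n .
$$

By (13), $\kappa_n([X,Y],Z)$ is the $n$-th determinant in (9), and hence is alternating. Equations (4) then conserve

$$
a_n(B),\qquad a_n(O),\qquad \kappa_n(B,B),\qquad \kappa_n(O,B),\qquad n=1,\dots,N.
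$$

These functions are independent wherever all $a_n(B)\neq0$, as differentiation in $\Gamma_n(B)$ and $\Gamma_n(O)$ shows. The last two families sum to the magnetic helicity and the cross helicity.

Formula (13) also splits $V$ into $N$ commuting Lie algebras. After rescaling, each has a basis with the non-zero brackets

$$
[e_0,e_1]=-e_1,\qquad[e_0,e_2]=e_2,\qquad[e_1,e_2]=e_3 .
$$

This is the Lie algebra of the group $\mathrm{Sol}^4_1$, which has cocompact lattices [17]. The metric and the fields of Proposition 2 are left-invariant. They descend to the quotient of $(\mathrm{Sol}^4_1)^N$ by a product of such lattices. ∎

The shells are coupled only through the energy, which is not diagonal in the variables $a_n$.

### C. Stationary cascade

Let $\nu,\eta>0$ and $P_M=\nu/\eta$. It is convenient to use

$$
v_n=k_n^{1/3}x_n,\qquad P_n=k_n^{-1/3}R_n,\qquad \Delta_n=v_n-v_{n+1},\qquad\theta_n=k_n^{4/3},
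$$

and to set $P_0=f$. The first equation of (11) and the strain rate become

$$
k_n^{-2/3}d_tv_n=P_{n-1}-P_n-\nu\theta_nv_n,\qquad s_n=k_n^{2/3}\Delta_n.\tag{14}
$$

When only $x_n$ and $y_n$ are excited, the ideal model has $d_tP_n=2s_nP_n$. It is then a Toda chain in Flaschka's variables [18], with masses $k_n^{-2/3}$. Graded mass–spring systems have been proposed before as mechanical analogues of the cascade [19].

For $\mu\in\{\nu,\eta\}$, define the dissipation wavenumber $k_\mu=(f/\nu\mu)^{3/8}$. We assume that both dissipation scales are resolved:

$$
1<k_\nu,\ k_\eta\le k_N.\tag{15}
$$

Put $\Theta_n=\sum_{l\le n}\theta_l$. Given an integer $M\le N$ and $0<\xi\le1$, let $g_n=\theta_n$ for $n<M$, $g_M=\xi\theta_M$, and $g_n=0$ for $n>M$. The sum $\sum_ng_n\Theta_n$ increases continuously with $M+\xi$, from $0$ to at least $\theta_N^2$. By (15), exactly one pair $(M,\xi)$ satisfies

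$$
\sum_ng_n\Theta_n=\frac f{\nu\mu}=k_\mu^{8/3},\tag{16}
$$

and it has $M\ge2$. Define

$$
v_n^*=\mu\sum_{l\ge n}g_l,\qquad P_n^*=\nu\sum_{l>n}\theta_lv_l^*.\tag{17}
$$

Condition (16) says that $P_0^*=f$, so (17) is a stationary solution of (14). Moreover, $0\le s_n^*\le\mu k_n^2$ for all $n$. For $n<M$ we have $s_n^*=\mu k_n^2$ and $P_n^*>0$, while $P_n^*=0$ for $n\ge M$.

This gives two stationary states of (11), up to the signs of $y_n$ or $\tilde q_n$:

- the *hydrodynamic state*, with $\mu=\nu$ and $y_n^2=k_n^{-2/3}P_n^*$;
- the *magnetic state*, with $\mu=\eta$ and $\tilde q_n^2=k_n^{-2/3}P_n^*$.

In both, $x_n=k_n^{-1/3}v_n^*$ and all other variables vanish. The injected power is $\epsilon_\mu=fv_1^*$.

To estimate it, let $G=\sum_ng_n=v_1^*/\mu$ and $\rho=\lambda^{4/3}$. Since $\Theta_n\ge\sum_{l\le n}g_l$, the sum (16) is at least $G^2/2$. Since $\Theta_M=1+\rho\Theta_{M-1}\le(1+\rho)G$, it is at most $(1+\rho)G^2$. Hence

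$$
\frac1{\sqrt{1+\rho}}\le\frac{G}{k_\mu^{4/3}}=\frac{\epsilon_\mu}{f^{3/2}\sqrt{\mu/\nu}}\le\sqrt2.\tag{18}
$$

Equation (17) also gives

$$
0\le1-\frac{v_n^*}{v_1^*}\le\frac{\Theta_{n-1}}G,\qquad 0\le1-\frac{P_n^*}f\le\frac{\nu\mu\Theta_nG}{f}\le\frac{2\Theta_n}G .
$$

By (12), the flux is $\Pi(n)=P_n^*v_{n+1}^*$. In the inertial range we thus obtain

$$
x_n\simeq\frac{\epsilon_\mu}f\,k_n^{-1/3},\qquad y_n^2\ \text{or}\ \tilde q_n^2\simeq f\,k_n^{-2/3},\qquad\Pi(n)\simeq\epsilon_\mu.\tag{19}
$$

The relative errors are $O\big((k_n/k_\mu)^{4/3}\big)$, with constants depending only on $\lambda$. This is Kolmogorov's spectrum with a constant flux.

The individual exchanges follow from (2), (7) and (10). In the magnetic state, $W(U,U_m)=W(U,B_m)=0$. The vector $W(B,U_m)$ has only the $\tilde y$-components $-k_na_n(U_m)\tilde q_n$. The only exchanges are therefore

$$
T^{bu}_{nn}=P_n^*v_n^*,\qquad T^{ub}_{n+1,n}=P_n^*v_{n+1}^* .
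$$

Energy follows the path $U_n\to B_n\to U_{n+1}$, and the whole flux is $\Pi^{B<}_{U>}$.

### D. Long-time behaviour

The energy balance is $d_t\mathcal E=fv_1-\mathcal D$, where $\mathcal D=\nu|CU|^2+\eta|CB|^2\ge2\min(\nu,\eta)\,\mathcal E$. All solutions are therefore global and bounded.

The variables $p_n$ and $\tilde x_n$ are unforced ideal invariants. They decay exponentially, and stay zero if they vanish initially. A solution will be called *seeded* if, initially, $p_n=0$ and $\tilde q_n\ne0$ for all $n$. It then obeys

$$
d_t\ln|\tilde q_n|=s_n-\eta k_n^2.\tag{20}
$$

**Theorem 4.** *Assume (15).*

*(i) Every solution with $B=0$, $\tilde x_n=0$ and $y_n\ne0$ initially, for all $n$, converges to the hydrodynamic state. This state has an exponentially growing magnetic mode if and only if $P_M>1$.*

*(ii) If $P_M\ge1$, every seeded solution converges to the magnetic state.*

*(iii) For any $P_M$ and any seeded solution, every limit point $\epsilon$ of $T^{-1}\int_0^T\mathcal D\,dt$ as $T\to\infty$ satisfies*

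$$
\frac{3\min(1,P_M^{-1/2})}{4\sqrt{1+\lambda^{4/3}}}\;f^{3/2}\ \le\ \epsilon\ \le\ 2\sqrt2\,P_M^{-1/2}f^{3/2}.\tag{21}
$$

*The lower bound holds for all solutions.*

*Proof.* Multiplying the stationary form of (14) by an arbitrary sequence $v_n$ and summing gives

$$
fv_1=\nu\sum_n\theta_nv_n^*v_n+\sum_nP_n^*\Delta_n.\tag{22}
$$

We begin with (ii), taking $\mu=\eta$. Consider a Lyapunov function of Volterra's type [20],

$$
\mathcal L=\mathcal E-\sum_nx_n^*x_n-\sum_{n<M}k_n^{-2/3}P_n^*\ln|\tilde q_n| .
$$

Its sublevel sets are compact in the region where $\tilde q_n\neq0$ for $n<M$. By (14) and (20), the derivatives of its three terms give

$$
d_t\mathcal L=(fv_1-\mathcal D)-\Big(fv_1^*-\sum P_n\Delta_n^*-\nu\sum\theta_nv_n^*v_n\Big)-\sum P_n^*(\Delta_n-\Delta_n^*).
$$

We now apply (22) to $v-v^*$ and use $P_n\Delta_n^*=s_n^*(y_n^2-\tilde y_n^2-q_n^2+\tilde q_n^2)$. The result is

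$$
\begin{aligned}
d_t\mathcal L=-\sum_n\Big[&\nu\theta_n(v_n-v_n^*)^2+\nu k_n^2\tilde x_n^2+\eta k_n^2\tilde p_n^2\\
&+(\nu k_n^2-s_n^*)y_n^2+(\nu k_n^2+s_n^*)\tilde y_n^2\\
&+(\eta k_n^2+s_n^*)q_n^2+(\eta k_n^2-s_n^*)\tilde q_n^2\Big].
\end{aligned}\tag{23}
$$

Every term in the bracket is non-negative, because $0\le s_n^*\le\eta k_n^2\le\nu k_n^2$.

By LaSalle's invariance principle, the solution approaches an invariant set on which $v=v^*$ and $\tilde x=\tilde y=\tilde p=q=0$. On this set, (14) gives $P_n=P_n^*$ successively for $n=1,\dots,N$. The equation for $\tilde p_n$ gives $E_n=0$ in the same way. Thus

$$
y_n^2+\tilde q_n^2=k_n^{-2/3}P_n^*,\qquad y_n\tilde q_n=0 .
$$

For $n<M$, $\tilde q_n$ keeps its sign and stays away from zero, so $y_n=0$. For $n\ge M$, both variables vanish. This proves (ii).

For (i), take $\mu=\nu$. Now $d_t\ln|y_n|=s_n-\nu k_n^2$. Replacing $\tilde q_n$ by $y_n$ in $\mathcal L$ gives (23) without its magnetic terms, and convergence follows as before.

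At the hydrodynamic state, the induction equation is triangular in the order $p$, $(q,\tilde q)$, $\tilde p$. Its eigenvalues are $-\eta k_n^2$ and $\pm s_n^*-\eta k_n^2$. Since $0\le s_n^*\le\nu k_n^2$, with $s_1^*=\nu$, one of them is positive exactly when $\nu>\eta$.

For (iii), choose a sequence of times along which the average of $\mathcal D$ tends to $\epsilon$ and the averages $\bar v_n,\bar P_n$ converge. Boundedness gives

$$
\epsilon=f\bar v_1,\qquad \bar P_{n-1}-\bar P_n=\nu\theta_n\bar v_n .
$$

Take first $\mu=\min(\nu,\eta)$. Since $\mu k_n^2(y_n^2+\tilde y_n^2+q_n^2+\tilde q_n^2)\ge\mu\theta_n|P_n|$, convexity yields

$$
\epsilon\ge\nu\sum\theta_n\bar v_n^2+\mu\sum\theta_n|\bar P_n|.\tag{24}
$$

Multiply the averaged balance by $v_n^*$ and sum. Using $0\le\Delta_n^*\le\mu\theta_n$, the inequality $\bar vv^*\le\bar v^2+v^{*2}/4$ and (24), we find

$$
\epsilon_\mu=\nu\sum\theta_n\bar v_nv_n^*+\sum\bar P_n\Delta_n^*\le\epsilon+\frac\nu4\sum\theta_nv_n^{*2}\le\epsilon+\frac{\epsilon_\mu}4 .
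$$

The last step is (22) with $v=v^*$. Hence $\epsilon\ge\frac34\epsilon_\mu$, with no assumption on the initial data.

Take next $\mu=\eta$ and a seeded solution. Since $\ln|\tilde q_n|$ is bounded above, (20) implies $\bar\Delta_n\le\eta\theta_n=\Delta_n^*$ for $n<M$. Applying (22) to $\bar v$, and using (24), gives

$$
\epsilon\le\frac\nu2\sum\theta_n\bar v_n^2+\frac\nu2\sum\theta_nv_n^{*2}+\sum P_n^*\Delta_n^*\le\frac\epsilon2+\epsilon_\eta .
$$

Hence $\epsilon\le2\epsilon_\eta$. Together with (18), these two bounds give (21). ∎

The bounds (21) depend neither on $N$ nor, at fixed $P_M$, on $\nu$. The model therefore has a dissipation anomaly at every magnetic Prandtl number. The threshold in (i) coincides with the dynamo criterion that Batchelor inferred from the analogy between vorticity and magnetic field [21].

## V. Conclusion

The derivation of MHD shell models in [2] has been extended from the quadratic invariants to the frozen-in law. The models obeying this law are precisely the Lie algebras for which the helicity form is invariant. Their ideal solutions are solutions of the MHD equations on a manifold, and the formulas of [2] give the actual energy exchanges of those solutions.

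The law is restrictive. With short-range couplings, the ideal dynamics cannot spread band-limited data beyond a fixed number of shells. With one complex number per shell and self-similar couplings, that dynamics is moreover linear. The model (11) thus uses the smallest number of complex variables per shell that a nonlinear model of this kind can have. It shows that the frozen-in law is compatible with a Kolmogorov cascade and with anomalous dissipation.

The results have limits. The exact correspondence with MHD concerns the ideal terms, on a manifold of high dimension. The attracting states of Theorem 4 are stationary, so they do not describe intermittency. The kinematic dynamo threshold $P_M=1$ does not reproduce the low-$P_M$ dynamos of GOY-type models [1], and for $P_M<1$ the behaviour of magnetised solutions is determined here only through (21). Finally, Theorems 1 and 2 do not cover distant-shell couplings. Such couplings, or other Lie algebras in place of (13), may lead to chaotic frozen-in models.
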